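\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Pl}{\operatorname{Pl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\begin{document}

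\title[Hyperbolic surfaces and K\"ahler structures on $\Mb_{g,n}$]
{Moduli spaces of nodal hyperbolic surfaces and K\"ahler structures on $\Mb_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fenchel--Nielsen coordinates make the moduli space $\Mb_{g,n}(L)$ of nodal
hyperbolic surfaces with boundary lengths $L$ into a compact symplectic
orbifold. It is homeomorphic to the Deligne--Mumford space $\Mb_{g,n}$, but the
natural homeomorphism is not a diffeomorphism, and it turns the Weil--Petersson
form into a singular current. For all $g$, $n$ and $L$ we construct an explicit
diffeomorphism $\Mb_{g,n}(L)\to\Mb_{g,n}$ which takes the Weil--Petersson form
to a smooth K\"ahler form. Hence the symplectic orbifolds of Wolpert and
Mirzakhani are symplectomorphic to $\Mb_{g,n}$ with any K\"ahler form in the
class $2\pi^2\kappa_1+\frac12\sum L_i^2\psi_i$. We prove the corresponding
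result for their symplectic cuts along short geodesics, whenever the geodesics
concerned cannot cross.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

Riemann surfaces can be studied as algebraic curves or as hyperbolic surfaces,
and each point of view has its own compact moduli space. Algebraic geometry
gives the Deligne--Mumford space $\Mb_{g,n}$, a projective orbifold of complex
dimension $N=3g-3+n$. (We assume $2g-2+n>0$ and $N>0$.) Hyperbolic geometry
gives, for each $L\in[0,\infty)^n$, the space $\Mb_{g,n}(L)$ of possibly nodal
hyperbolic surfaces with geodesic boundaries of lengths $L_1,\ldots,L_n$, where
length $0$ means a cusp. In Fenchel--Nielsen coordinates this is a smooth
orbifold, and the Weil--Petersson form
$$\omega=\sum_{j=1}^N d\ell_j\wedge d\tau_j$$
is symplectic on the whole of it. This is due to Wolpert \cite{W1} in the
absence of geodesic boundary. Mirzakhani \cite{Mi} realized all the
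$\Mb_{g,n}(L)$ as symplectic quotients, and based on this her proof of Witten's
conjecture.

\smallskip
The two spaces are homeomorphic, by uniformization when $L=0$ and by grafting
half-infinite cylinders onto the boundary in general \cite{Mo}. But their smooth
structures do not correspond (\cite{W1}, \cite{WW}). If a geodesic of length
$\ell$ and twist angle $\vartheta$ shrinks to a node, the transverse coordinate
is $\ell e^{i\vartheta}$ on the hyperbolic side and roughly
$e^{-2\pi^2/\ell}e^{i\vartheta}$ on the algebraic side. So the complex structure
is singular along the boundary of the first space, and the symplectic form is
singular along the boundary of the second \cite{Ma}. What is known is that
$\omega$ defines a closed current on $\Mb_{g,n}$, that its class is
$2\pi^2\kappa_1+\frac12\sum L_i^2\psi_i$ (\cite{W1}, \cite{Mi}), and that this
class contains K\"ahler forms (see \cite{W2} for $L=0$). A recent account is in
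\cite{CM}.

\smallskip
These facts leave a question open: {\sl is the compact symplectic orbifold
$(\Mb_{g,n}(L),\omega)$ K\"ahler, and is it the symplectic orbifold that
underlies the polarized variety $\Mb_{g,n}$?} A homeomorphism that matches
cohomology classes does not decide this, and we know of no earlier general
answer, even for closed surfaces.

\smallskip
We show that the answer to both parts is yes.

\smallskip
The construction is elementary. A geodesic of length $\ell$ lies in a collar of
conformal height about $\pi/\ell$. When $\ell$ is small we replace this collar by
a cylinder of height about $\frac1{2\pi}\log(1/\ell)$, and we keep the twist.
This corrects the transverse coordinate. Because the change of height depends on
$\ell$ alone, it acts like a Hamiltonian twist flow run for an imaginary time,
and $\omega$ remains of type $(1,1)$. The main work is to prove that the
resulting map is smooth and nowhere singular.

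\smallskip
The same construction applies if geodesics are made into nodes before they have
shrunk to points. Choose a number $\varepsilon_D\ge0$ for each topological type
of simple closed curve, that is, for each boundary divisor $D$ of $\Mb_{g,n}$.
Keep only the surfaces on which the geodesics of type $D$ have length at least
$\varepsilon_D$, and forget the twist wherever equality holds. If geodesics of
about these lengths or less can never cross, we call $(L,\varepsilon)$
{\it admissible} (Definition \ref{admissible}). The result is then a compact
symplectic orbifold $\Mb_{g,n}(L,\varepsilon)$, and
$\Mb_{g,n}(L,0)=\Mb_{g,n}(L)$. By the collar lemma, $(L,\varepsilon)$ is
admissible whenever all $\varepsilon_D<2\arcsinh 1$.

\smallskip
We prove the following.

\begin{thm}\label{main1} {\rm (\S\S 5 and 6)}
For every admissible $(L,\varepsilon)$ there is a diffeomorphism of orbifolds
$$\Phi:\Mb_{g,n}(L,\varepsilon)\longrightarrow\Mb_{g,n}$$
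which preserves the boundary strata and takes $\omega$ to a smooth K\"ahler
form. If $\varepsilon=0$, it can be chosen to agree with the natural
homeomorphism outside any given neighborhood of the boundary.
\end{thm}

\begin{thm}\label{main2} {\rm (\S 7)}
Let $\delta_D$ be the class of $D$ on the orbifold $\Mb_{g,n}$. The class of
$\Phi_*\omega$ is
\begin{equation}\label{class}
2\pi^2\kappa_1+\frac12\sum_i L_i^2\,\psi_i-\frac12\sum_D\varepsilon_D^2\,\delta_D ,
\end{equation}
and $(\Mb_{g,n}(L,\varepsilon),\omega)$ is symplectomorphic to $(\Mb_{g,n},\eta)$
for every K\"ahler form $\eta$ in this class.
\end{thm}

We add two comments. First, invariants of the Weil--Petersson symplectic
structure which are defined through a compatible almost complex structure can
now be computed from algebraic curves in $\Mb_{g,n}$. Second, in genus zero the
theorems give explicit models. For instance, the compactified space of
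hyperbolic spheres with $n$ cusps is symplectomorphic to the Keel--Tevelev
submanifold of $\PP^1\times\PP^2\times\cdots\times\PP^{n-3}$, with Fubini--Study
forms for which lines have area $2\pi^2$ (Example \ref{genus0}).

\smallskip
The paper is organized as follows. Section 2 shows that a pair of pants depends
analytically on the squares of its boundary lengths, down to zero. Section 3
describes the spaces $\Mb_{g,n}(L,\varepsilon)$, and Section 4 defines $\Phi$ in
their charts. Section 5 contains the two computations on which everything
rests, one for the rank of $d\Phi$ and one for the type of $\omega$. Section 6
passes from the charts to the whole space, and Section 7 determines the
K\"ahler class.

\smallskip
Several ideas come from earlier work. The integration by parts in
Proposition \ref{immersion} is a variant of the argument by which Scannell and
Wolf \cite{SW} proved that grafting with fixed positive weights is a
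diffeomorphism; Mondello \cite{Mo} adapted it to infinite cylinders. Here the
weights vary with the surface, may be negative, and are followed to the
boundary. Proposition \ref{isotropic} is a form of the known principle that the
projective structures on a fixed curve form a Lagrangian (\cite{Kaw},
\cite{NRS}). The hypergeometric coordinates of \S 2 were studied by Hadasz and
Jask\'olski \cite{HJ} and by F{\i}rat \cite{F}. On the {\it open} moduli space,
the compatibility of $\omega$ with the complex structure given by grafting is
what Liouville theory leads one to expect (\cite{ZT}, \cite{HJ}, \cite{HMN}), and
we claim no novelty for it. Our subject is the compactification. Symplectic cuts
are due to Lerman \cite{Le}. Cuts by holomorphic circle actions are known to be
K\"ahler \cite{BGL}, but twist flows are neither holomorphic nor globally
defined on moduli space. For Hamiltonian flows in imaginary time see \cite{Do}
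and \cite{MN}. The thick parts that we cut out also occur as the string
vertices of \cite{CZ}.

\section{Geometry of pairs of pants}

We use the collar lemma and Fenchel--Nielsen coordinates as they are presented
in \cite{Bu}.

\begin{say}\label{model}
For $s\ge0$ put $\ell=\sqrt s$ and
$$h(y,s)=\frac{\sin \ell y}{\ell},\qquad h(y,0)=y .$$
This is an entire function of $(y,s)$ with $h_{yy}=-sh$ and $h_y^2+sh^2=1$. Let
$\zeta=x+iy$ be the coordinate on $\C/\Z$. The metric $|d\zeta|^2/h^2$ on
$0<y<\pi/\ell$ is hyperbolic. For $s>0$ the circle $y=\pi/2\ell$ is a geodesic
of length $\ell$. For $s=0$ we have a cusp, and $\pi/2\ell$ is read as $\infty$.
The developing map is $e^{\ell\zeta}$, or $\zeta$ if $s=0$. It defines a
projective structure on all of $\C/\Z$, with Schwarzian derivative $-s/2$.

Set $c=h_y/h$ and $p=\partial_s\log h$. Then
\begin{equation}\label{ids}
c_y=-\frac1{h^2},\qquad p_y=-\frac1{h^2}\int_0^y h^2,\qquad
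c\,p_y-p\,c_y=-\frac12 .
\end{equation}
The first identity is immediate. The second holds because
$h^2p_y=hh_{sy}-h_yh_s$ vanishes at $y=0$ and has derivative $-h^2$. For the
third, both $c$ and $p$ solve $u_{yy}=2u/h^2$, so their Wronskian is constant,
and $c\sim 1/y$, $p\sim-y^2/6$ as $y\to0$. Note also that
\begin{equation}\label{signs}
c\ge0\quad\text{and}\quad p<0\qquad\text{for } 0<y\le\pi/2\ell .
\end{equation}
We write $\av{f}=\int_0^1 f\,dx$ for the mean of $f$ over a horizontal circle.
For holomorphic $f$ it does not depend on the circle.
\end{say}

\begin{say}\label{pants}
For $s=(s_1,s_2,s_3)\in[0,\infty)^3$ take the hyperbolic pair of pants with
boundary lengths $\ell_i=\sqrt{s_i}$. By the collar lemma it contains three
disjoint half collars or cusp regions. In the model above these are
$y_0(s_i)<y\le\pi/2\ell_i$, where
$$y_0(\ell^2)=\frac{\arcsin(\tanh(\ell/2))}{\ell},\qquad y_0(0)=\frac12 .$$
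We always have $y_0\le1/2$ and $y_0<\pi/2\ell$. Prolong each of these regions to
the half-infinite cylinder $U_i=\{y>y_0(s_i)\}$, which we call an {\it end}. The
coordinate $z_i=e^{2\pi i\zeta}$ makes $U_i$ a punctured disc. So the prolonged
surface is $\PP^1\setminus\{0,1,\infty\}$, with a coordinate that we call $\xi$.

Each $z_i$ is determined up to a rotation. We fix it by requiring that its
derivative $r_i$ at the puncture, with respect to $\xi$, $1-\xi$ or $1/\xi$
respectively, be positive. The reflection symmetry of the pants is
$\xi\mapsto\bar\xi$, so the line $x=0$ in each end then runs along a seam.

The projective structure extends over the ends. Its Schwarzian derivative
$S_s(\xi)\,d\xi^2$ has double poles at the three punctures, with leading
coefficients $\frac12(1+s_i/4\pi^2)$. These determine $S_s$, which is therefore
an affine function of $s$.

By a {\it core} we mean the compact surface left after removing a region
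$\{y>b_i\}$ from each end, where $b_i$ is finite and
$y_0(s_i)<b_i\le\pi/2\ell_i$. A core lies in the original pants.
\end{say}

\begin{lem}\label{analytic}
Let $s^0\in[0,\infty)^3$, and let $U_i'$ be a relatively compact round subdisc
of the $i$-th end for $s^0$, with the puncture filled in. Then $z_i(\xi,s)$
extends holomorphically to $\xi\in U_i'$ and $s$ in a neighborhood of $s^0$ in
$\C^3$, and it is injective in $\xi$. Near any core the hyperbolic metric is
real analytic in $(\xi,s)$.
\end{lem}

\begin{proof}
We construct analytic candidates and then identify them. We are free to enlarge
the discs $U_i'$, and we do so until they reach below the heights
$\pi/2\ell_i^0$. Consider the puncture $\xi=0$.

Put $\nu^2=-s_1/16\pi^2$. The equation $\Psi''+\frac12S_s\Psi=0$ has the
Frobenius solution $\xi^{1/2+\nu}F(\xi,\nu)$ with $F(0,\nu)=1$. The function $F$
is holomorphic in $\xi$ on the disc $U_1\cup\{0\}$, and it is holomorphic in
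$(\nu,s_2,s_3)$ for $\nu$ near the imaginary axis. At $s^0$ the solutions for
$\pm\nu$ are multiples of $z_1^{1/2\pm\nu}(dz_1/d\xi)^{-1/2}$, so
$F(\cdot,\pm\nu)$ has no zeros there. Hence
$$\tilde z=\xi\,\exp\frac{\log F(\xi,\nu)-\log F(\xi,-\nu)}{2\nu}$$
is defined near $\overline{U_1'}\times\{s^0\}$. It is even in $\nu$ and regular at
$\nu=0$, and so it is holomorphic in $(\xi,s)$. Since $\tilde z^{2\nu}$ is a
ratio of solutions, the projective structure has Schwarzian derivative $-s_1/2$
in the coordinate $\tilde x+i\tilde y=\frac1{2\pi i}\log\tilde z$. By continuity
this holds for $\nu=0$ too. At $s^0$ we have $\tilde z=z_1/r_1$. (If $s_1^0=0$,
then $\log\tilde z$ and $\log z_1$ are developing maps with the same translation
as monodromy, so they differ by a constant.) Thus $\tilde z$ is injective on
$U_1'$ for $s$ near $s^0$.

Now write the metric as $|d\xi|^2/H^2$. If $\Psi_1/\Psi_2$ is the developing map
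and the Wronskian is $1$, then $H=\im(\Psi_1\overline{\Psi}_2)$. So $H$ is a
Hermitian form in the solutions, of determinant $-1/4$, and it is invariant
under monodromy. For every $s\in[0,\infty)^3$ the monodromy lifts a
non-elementary Fuchsian group and is irreducible, so the invariant Hermitian
forms make up a real line. This line is the kernel of a linear map which depends
analytically on $s$ and has constant rank on $[0,\infty)^3$. By Cramer's rule
there is an analytic family $\tilde H_s$ of forms of determinant $-1/4$, equal to
$H$ at $s^0$ and invariant for $s\in[0,\infty)^3$ near $s^0$.

In the coordinate $\tilde x+i\tilde y$, invariance under
$\tilde x\mapsto\tilde x+1$ and the value of the determinant force $\tilde H_s$ to
have the form
$$A\,h_y(\tilde y,s_1)+B\,h(\tilde y,s_1),\qquad B^2+s_1A^2=1 .$$
Here $A$ and $B$ are analytic in $s$. The map
$(\lambda,s_1)\mapsto(h(\lambda,s_1),h_y(\lambda,s_1),s_1)$ is a local analytic
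isomorphism to the surface $B^2+s_1A^2=1$. Therefore $\tilde H_s$ is
$h(\tilde y+\lambda(s),s_1)$ in this coordinate, for an analytic function
$\lambda$ with $e^{-2\pi\lambda(s^0)}=r_1$. Our candidate for $z_1$ is
$e^{-2\pi\lambda(s)}\tilde z$, which extends holomorphically in $s$. We treat the
other two punctures in the same way.

Fix a core for $s^0$ whose boundary circles lie in the $U_i'$ and have heights
$b_i<\pi/2\ell_i^0$. For $s\in[0,\infty)^3$ near $s^0$, the function
$\tilde H_s$ is positive on this core, and on each $U_i'$ the metric
$|d\xi|^2/\tilde H_s^2$ is the model metric in the candidate coordinate. Removing
the regions $y>\pi/2\ell_i$ thus leaves a hyperbolic pair of pants with boundary
lengths $\ell_i$. Such pants are unique, so the candidates are the coordinates
and the metric of \ref{pants}.
\end{proof}

\begin{say}\label{variation}
Fix $s\in[0,\infty)^3$ and a direction $\dot s\in\C^3$, with $\dot s_i=0$ whenever
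$s_i=0$. A dot denotes the derivative in this direction at fixed $\xi$. When we
work in one end we omit its index. The function
$$\varphi=\dot\zeta=\frac{\dot z}{2\pi i z}$$
is holomorphic in $z$, also at $z=0$, and $\av{\varphi}=\dot r/(2\pi i r)$. If $V$
is a holomorphic vector field near a core, we also write $V$ for the function
$V(\zeta)$, and we put
$$v=\varphi+V .$$

Suppose that $\dot s$ is real. Pull back the metric for $s+\sigma\dot s$ by the
time $\sigma$ flow of $V$. We obtain hyperbolic metrics, equal to the original
one multiplied by $e^{2\sigma u+O(\sigma^2)}$ for some function $u$.
Differentiating the curvature equation gives
\begin{equation}\label{jacobi}
\Delta u=2u ,
\end{equation}
where $\Delta$ is the hyperbolic Laplacian. Differentiating $\log(|d\zeta|/h)$
and using $\re v'=(\im v)_y$ gives, in each end,
\begin{equation}\label{uend}
u=(\im v)_y-c\,\im v-\dot s\,p .
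\end{equation}
\end{say}

The next lemma says that $\sum_i\log r_i\,ds_i$ is closed. In Liouville theory a
primitive is supplied by the classical action; compare \cite{HJ}.

\begin{lem}\label{reciprocity}
Take two directions as in \ref{variation}, and distinguish them by the
subscripts $1$ and $2$. Then, summing over the three ends,
$$\sum\big(\dot s_2\av{\varphi_1}-\dot s_1\av{\varphi_2}\big)=0 .$$
\end{lem}

\begin{proof}
By bilinearity we may assume that both directions are real. Then
$\av{\varphi}=i\av{\im\varphi}$, since $r>0$. Take $V=0$. By \eqref{jacobi} and
Green's formula on a core,
$$\sum\av{u_1(u_2)_y-u_2(u_1)_y}=0 .$$
Since $\varphi$ is a power series in $z$, the part of \eqref{uend} of frequency
$k\ge1$ is $(2\pi k+c)e^{-2\pi ky}$ times a function of $x$. The factor depending
on $y$ is the same for $u_1$ and $u_2$, so these parts contribute nothing. The
part of frequency $0$ is $-c\av{\im\varphi}-\dot s\,p$. By \eqref{ids} it
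contributes $-\frac12(\dot s_2\av{\im\varphi_1}-\dot s_1\av{\im\varphi_2})$.
\end{proof}

\section{Stable degeneration of hyperbolic surfaces}

\begin{say}
By a {\it geodesic} we now mean a simple closed geodesic that is not a boundary
component. Its topological type singles out an irreducible boundary divisor $D$
of $\Mb_{g,n}$. Given non-negative numbers $\varepsilon=(\varepsilon_D)$, we
write $\varepsilon_\gamma$ for the one that belongs to the type of $\gamma$. On a
surface in $\Mb_{g,n}(L)$ a node counts as a geodesic of length $0$.
\end{say}

\begin{defn}\label{admissible}
The pair $(L,\varepsilon)$ is {\it admissible} if, for some $\mu\in(0,1/3]$, no
smooth surface in $\Mb_{g,n}(L)$ has two crossing geodesics that both satisfy
$\ell_\gamma^2\le\varepsilon_\gamma^2+2\mu$. We fix such a $\mu$, and call
$\gamma$ {\it short} if $\ell_\gamma^2\le\varepsilon_\gamma^2+\mu$.
\end{defn}

The number $\mu$ can be taken as small as we like. By continuity, the short
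geodesics of a nodal surface are also disjoint. Crossing geodesics satisfy
$\sinh(\ell/2)\sinh(\ell'/2)\ge1$, so $(L,\varepsilon)$ is admissible for every
$L$ if all $\varepsilon_D<2\arcsinh1$.

\begin{defn}
Let $(L,\varepsilon)$ be admissible. Take a surface in $\Mb_{g,n}(L)$ with
$\ell_\gamma\ge\varepsilon_\gamma$ for all $\gamma$, and cut it along the
geodesics for which equality holds. Remember which of the new boundary
components or cusps were paired, but not how they were glued. The result is an
{\it $\varepsilon$-stable surface}. An isomorphism of such surfaces is an
orientation preserving isometry that respects the labels and the pairing. Their
moduli space is denoted by $\Mb_{g,n}(L,\varepsilon)$.
\end{defn}

\begin{say}\label{charts}
Let $\cP=\{\gamma_1,\ldots,\gamma_N\}$ be a pants decomposition. Put
$s_j=\ell_j^2$, $\varepsilon_j=\varepsilon_{\gamma_j}$ and
$\vartheta_j=2\pi\tau_j/\ell_j$. If $\zeta_+$ and $\zeta_-$ are the coordinates
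of \ref{pants} in the two ends that meet along $\gamma_j$, the hyperbolic gluing
is
\begin{equation}\label{hypglue}
\zeta_++\zeta_-=\frac{\vartheta_j}{2\pi}+\frac{i\pi}{\ell_j}.
\end{equation}
This formula fixes our sign convention for twists. Set
$$w_j=\sqrt{s_j-\varepsilon_j^2}\;e^{i\vartheta_j}.$$
Every $w\in\C^N$ defines a surface $X_w$, which is left unglued along $\gamma_j$
when $w_j=0$. In these coordinates
\begin{equation}\label{omega}
\omega=\frac1{4\pi}\sum_j ds_j\wedge d\vartheta_j
=\frac{i}{4\pi}\sum_j dw_j\wedge d\bar w_j .
\end{equation}
Let $W_\cP\subset\C^N$ consist of the $w$ for which all short geodesics of $X_w$
belong to $\cP$. This set is open, and it contains $0$. Since short geodesics
are disjoint, every $\varepsilon$-stable surface occurs in some $W_\cP$.

The sets $W_\cP$ form an atlas for a compact symplectic orbifold structure on
$\Mb_{g,n}(L,\varepsilon)$, whose isotropy groups are the automorphism groups.
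For $\varepsilon=0$ this is the structure of \cite{W1} and \cite{Mi}. In general
it is obtained from that one by the symplectic cut \cite{Le}, applied in each
chart to the commuting rotations of those $\vartheta_j$ for which
$\varepsilon_j>0$.
\end{say}

\section{Regluing the collars}

In this section and the next we fix a pants decomposition $\cP$ and arbitrary
numbers $L_i\ge0$, $\varepsilon_j\ge0$. Admissibility plays no part until \S 6.

\begin{say}\label{profile}
Choose a smooth function $\chi:[0,\infty)\to[0,1]$ which equals $1$ near $0$ and
has support in $[0,\mu)$, where $\mu\le1/3$. For $\epsilon\ge0$ and
$s>\epsilon^2$ define
$$a_\epsilon(s)=\int_{s-\epsilon^2}^\infty
\left(\frac{\chi(\rho)}{8\pi\rho}
+\frac{\pi\,(1-\chi(\rho))}{4(\rho+\epsilon^2)^{3/2}}\right)d\rho .$$
Then
\begin{equation}\label{aprops}
a_\epsilon(s)=
\begin{cases}
\pi/(2\sqrt s)& \text{for } s\ge\epsilon^2+\mu,\\[2pt]
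-\frac1{8\pi}\log(s-\epsilon^2)+C(\epsilon^2)&\text{for $s-\epsilon^2$ small},
\end{cases}
\end{equation}
where $C$ is a smooth function on $[0,\infty)$.
\end{say}

\begin{lem}\label{height}
Let $s=\ell^2>\epsilon^2$ and $b=\min\{2/3,\pi/2\ell\}$. Then
$$y_0(s)<b\le a_\epsilon(s)\qquad\text{and}\qquad
a_\epsilon'(s)+\int_0^b h(y,s)^2\,dy\le0 .$$
\end{lem}

\begin{proof}
That $y_0<b$ is clear from \ref{pants}. On the support of $\chi$ we have
$1/(8\pi\rho)>1/10$, and so
$$-a_\epsilon'(s)\ge\min\Big\{\frac1{10},\frac{\pi}{4\ell^3}\Big\}.$$
On the other hand $\int_0^bh^2\le\int_0^{2/3}y^2dy=8/81<1/10$, and
$\int_0^bh^2\le\int_0^{\pi/2\ell}h^2=\pi/4\ell^3$. This proves the last
inequality. For $\ell\ge2$ the minimum above is $\pi/4\ell^3$, and integration
gives $a_\epsilon(s)\ge\pi/2\ell$. For $\ell<2$ we get
$a_\epsilon(s)\ge a_\epsilon(4)\ge\pi/4>2/3$.
\end{proof}

\begin{defn}\label{PhiP}
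Write $a_j=a_{\varepsilon_j}$. For $w\in\C^N$ put
$$s_j(w)=\varepsilon_j^2+|w_j|^2,\qquad
t_j(w)=e^{-4\pi a_j(s_j)}\frac{w_j}{|w_j|},$$
with $t_j=0$ if $w_j=0$. Prolong the pants of $X_w$ as in \ref{pants}. Glue the
two ends belonging to $\gamma_j$ by
$$z_+z_-=t_j ,$$
after deleting from each the disc that falls outside the other. If $t_j=0$, join
the two punctures to a node. Fill the remaining $n$ punctures with marked
points. The resulting stable curve is $\Phi_\cP(w)\in\Mb_{g,n}$.
\end{defn}

For $w_j\ne0$ the gluing identifies the two annuli $y_0<y<2a_j-y_0$, which are
non-empty by Lemma \ref{height}, through the relation
\begin{equation}\label{newglue}
\zeta_++\zeta_-=T_j,\qquad T_j=\frac{\vartheta_j}{2\pi}+2i\,a_j(s_j).
\end{equation}
By \eqref{aprops} this is the hyperbolic gluing \eqref{hypglue} when
$s_j\ge\varepsilon_j^2+\mu$. Also by \eqref{aprops}, $t_j$ is a positive constant
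multiple of $w_j$ for small $w_j$. Thus $s(w)$ and $t(w)$ are smooth on $\C^N$.

\begin{say}\label{plumbing}
Fix $w^0\in\C^N$. By Lemma \ref{analytic}, the same gluing makes sense, on
slightly smaller annuli, for all {\it complex} $(s,t)\in\C^N\times\C^N$ near
$(s(w^0),t(w^0))$. It produces a holomorphic family of stable pointed curves.
The family is induced by a holomorphic map $\Pl$ to a Kuranishi chart of
$\Mb_{g,n}$ (see \cite[Ch.~XI]{ACG}), and near $w^0$
$$\Phi_\cP(w)=\Pl(s(w),t(w)).$$
If $w_j^0=0$, the total space has the equation $z_+z_-=t_j$ near the $j$-th node.
So a local equation of the corresponding branch of the boundary pulls back under
$\Pl$ to $t_j$ times a unit. We have proved:
\end{say}

\begin{cor}\label{smooth}
The map $\Phi_\cP:\C^N\to\Mb_{g,n}$ is smooth. Near a point with $w_j=0$, a local
equation of the corresponding boundary branch pulls back to $w_j$ times a smooth
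function without zeros.
\end{cor}

\section{The differential of the regluing map}

\begin{say}\label{kernel}
Consider first a point at which no $w_j$ vanishes. There we use $(s,T)$, with
$t_j=e^{2\pi iT_j}$, as the variables of $\Pl$. We call an end {\it glued} or
{\it marked} according as it belongs to some $\gamma_j$ or to a marked point. In
a marked end $s=L_i^2$ is constant.

Let $(\dot s,\dot T)\in\C^{2N}$ lie in the kernel of $d\Pl$. Its Kodaira--Spencer
class vanishes. This means that it lifts to a holomorphic section of the tangent
bundle of the total space along the fiber, tangent to the marked sections. On
the piece of the curve that comes from one pair of pants, write the lift in the
coordinates $(\xi,s,T)$. Its $\xi$-component is a holomorphic vector field $V$ on
the piece, which vanishes at the marked points. Form $v=\varphi+V$ in each end,
as in \ref{variation}; this is the derivative of $\zeta$ along the lift.
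Differentiating $\zeta_++\zeta_-=T_j$, we find
\begin{equation}\label{match}
v_++v_-=\dot T_j\quad\text{on the $j$-th annulus}.
\end{equation}
In a marked end, $\dot s=0$ and $v$ is holomorphic at $z=0$.
\end{say}

\begin{prop}\label{immersion}
The differential of $\Phi_\cP$ is injective at every point of $(\C^*)^N$.
\end{prop}

\begin{proof}
Let $(\dot s,\dot\vartheta)$ be a real tangent vector in the kernel. Then
\ref{kernel} applies, with
$\dot T_j=\dot\vartheta_j/2\pi+2ia_j'\dot s_j$. In each pair of pants take the
core bounded by the circles $y=b$, where $b=\min\{2/3,\pi/2\ell\}$ in each end.
Let $K$ be the disjoint union of these cores, and let $u$ be the function of
\ref{variation}. By \eqref{jacobi} and Green's formula,
\begin{equation}\label{energy}
\int_K\big(|\nabla u|^2+2u^2\big)\,dA=\sum_{\rm ends}\av{u\,u_y}\big|_{y=b}.
\end{equation}
We claim that the right side is at most $0$.

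In a glued end, with the index $j$ omitted, put
$$\beta=\im v-a'\dot s,\qquad m(y)=-\dot s\,(a'c+p).$$
In a marked end put $\beta=\im v$ and $m=0$. In both cases $\beta$ is harmonic,
and \eqref{uend} reads
$$u=\beta_y-c\beta+m .$$
Since $\beta_y=(\re v)_x$, we have $\av{\beta_y}=\av{\beta_{yy}}=0$, and
$\av{\beta}$ does not depend on $y$. Moreover
$\av{\beta\beta_{yy}}=\av{\beta_x^2}$. Expanding and using $c_y=-h^{-2}$, we get
\begin{equation}\label{expand}
\begin{split}
\av{u\,u_y}={}&\av{\beta_y\beta_{yy}}+(c^2+h^{-2})\av{\beta\beta_y}
-c\,\av{\beta_x^2+\beta_y^2+h^{-2}\beta^2}\\
&-(cm)_y\av{\beta}+m\,m_y .
\end{split}
\end{equation}

Add this expression at $y=b$ over the two ends that belong to $\gamma_j$. The
functions $h$, $c$, $m$ are the same in both ends. By \eqref{newglue} and
\eqref{match},
$$y_-=2a-y_+\qquad\text{and}\qquad\beta_-=-\beta_+ .$$
The two circles bound the cylinder $Z=\{b\le y_+\le 2a-b\}$, since $b\le a$ by
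Lemma \ref{height}. On both circles $\partial_y$ points into $Z$. As $\beta_y$
and $\beta$ are harmonic, the first two terms of \eqref{expand} add up to
$$-\int_Z|\nabla\beta_y|^2\,dx\,dy
-(c^2+h^{-2})\big|_{y=b}\int_Z|\nabla\beta|^2\,dx\,dy\ \le\ 0,$$
with Euclidean gradients. The third term is at most $0$ by \eqref{signs}. The
fourth terms cancel, because $\av{\beta_-}=-\av{\beta_+}$. For the last term,
\eqref{ids} gives
$$m\,m_y=-\frac{\dot s^2}{h^2}\,(a'c+p)\Big(a'+\int_0^b h^2\Big).$$
Here $a'c+p<0$ by \eqref{signs}, and the last factor is at most $0$ by
Lemma \ref{height}. So $m\,m_y\le0$.

For a marked end we argue in the same way with $Z=\{y\ge b\}$. Nothing is
contributed at infinity, because $\beta$ is bounded and its derivatives decay
exponentially. The last two terms of \eqref{expand} are absent. This proves the
claim.

It follows from \eqref{energy} that $u=0$ on $K$. Adding
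$\av{u}=-c\av{\beta}+m$ over the two ends of $\gamma_j$ gives $m(b)=0$, and so
$\dot s_j=0$. Thus the pants do not vary, and $\varphi=0$. Now $u=0$ says that $V$
is a Killing field on each core. The holonomy of a core is non-elementary, so
$V=0$. Finally \eqref{match} gives $\dot T_j=0$, that is, $\dot\vartheta_j=0$.
\end{proof}

\begin{prop}\label{isotropic}
At a point as in \ref{kernel}, the form $\Omega=\sum_j ds_j\wedge dT_j$ vanishes
on the kernel of $d\Pl$.
\end{prop}

\begin{proof}
Take two vectors in the kernel, and distinguish their data by the subscripts $1$
and $2$. On a piece with Schwarzian derivative $S$, the Lie derivative of the
projective structure along $V$ is the holomorphic quadratic differential
$$\Lambda V=(V'''+2SV'+S'V)\,d\xi^2 .$$
The variation $\dot S\,d\xi^2$ is also a holomorphic quadratic differential away
from the punctures. In an end we express both in the coordinate $\zeta$. The
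Schwarzian derivative is $-s/2$ there, and the chain rule gives
$$\Lambda=\partial_\zeta^3-s\,\partial_\zeta,\qquad
\dot S=\Lambda\varphi-\dot s/2 .$$
For holomorphic $f_1,f_2$ we have
$\av{f_1\Lambda f_2}=-\av{f_2\Lambda f_1}$. This mean is zero if both functions
are holomorphic at $z=0$, since $\Lambda f_2$ then vanishes at $z=0$. Substituting
$v=\varphi+V$, we therefore get
$$\av{v_1\Lambda v_2}=\av{V_1\Lambda V_2+V_1\dot S_2-V_2\dot S_1}
+\tfrac12\big(\dot s_2\av{V_1}-\dot s_1\av{V_2}\big).$$
The first term on the right is a boundary period of a holomorphic $1$-form on the
core. By Cauchy's theorem its sum over the three ends is zero. By
Lemma \ref{reciprocity}, the sum of the second term does not change if $V$ is
replaced by $v$. Adding over all the pants and using \eqref{match}, we obtain
$$2\sum_{\rm ends}\av{v_1\Lambda v_2}
=\sum_j\big(\dot s_{2,j}\,\dot T_{1,j}-\dot s_{1,j}\,\dot T_{2,j}\big).$$

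It remains to see that the left side is zero. A marked end contributes nothing,
because $v_1$ and $v_2$ are holomorphic at $z=0$. On the $j$-th annulus we have
$v_-=\dot T_j-v_+$ and $\partial_{\zeta_-}=-\partial_{\zeta_+}$, so $\Lambda v_2$
is the same function in both ends. These two ends together contribute
$\dot T_{1,j}\av{\Lambda v_2}$, and the mean of a derivative is zero.
\end{proof}

\begin{thm}\label{local}
The map $\Phi_\cP:\C^N\to\Mb_{g,n}$ is a local diffeomorphism to the orbifold
charts. The complex structure $J$ that it pulls back to $\C^N$ makes
\eqref{omega} a K\"ahler form.
\end{thm}

\begin{proof}
Let $w\in\C^N$ and $I=\{j: w_j=0\}$. By Corollary \ref{smooth}, a vector in the
kernel of $d\Phi_\cP$ is tangent to the subspace $\{w_j=0,\ j\in I\}$. This
subspace is mapped to a boundary stratum, which is locally the product of the
moduli spaces of the components of the normalized curve. On it, $\Phi_\cP$ is the
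product of the maps of Definition \ref{PhiP} for the connected pieces of $X_w$.
For these pieces, the ends of $\gamma_j$ with $j\in I$ are marked ends of fixed
length $\varepsilon_j$. Proposition \ref{immersion}, applied to each piece, shows
that the vector is zero. The dimensions agree, so $\Phi_\cP$ is a local
diffeomorphism.

Near a point of $(\C^*)^N$ write $\Phi_\cP=\Pl\circ\iota$, where $\iota(w)=(s,T)$
is given by \eqref{newglue}. Since $a_j$ depends only on $s_j$,
$$\iota^*\Omega=\frac1{2\pi}\sum_j ds_j\wedge d\vartheta_j=2\omega .$$
As $\Pl$ is holomorphic, $d\iota(JY)-i\,d\iota(Y)$ lies in the kernel of $d\Pl$
for every real tangent vector $Y$. Proposition \ref{isotropic} now gives
$$\omega(JY_1,JY_2)-\omega(Y_1,Y_2)
-i\big(\omega(JY_1,Y_2)+\omega(Y_1,JY_2)\big)=0 .$$
Hence $\omega$ is $J$-invariant on $(\C^*)^N$, and by continuity on $\C^N$.

So $\omega(\cdot,J\cdot)$ is a symmetric form. It is non-degenerate everywhere,
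and therefore has constant signature on $\C^N$. At $w=0$ we have $ds=0$, and
$dt_j$ is a positive multiple of $dw_j$. Thus $d\Phi_\cP$ is complex linear at
the origin, and $J$ is the standard complex structure there. By \eqref{omega} the
form is positive at the origin, and hence everywhere.
\end{proof}

\section{$\Mb_{g,n}(L,\varepsilon)$ and $\Mb_{g,n}$}

\begin{say}\label{global}
Let $(L,\varepsilon)$ be admissible, and choose $\chi$ for the number $\mu$ of
Definition \ref{admissible}. Given an $\varepsilon$-stable surface $X$, cut it
along all its short geodesics and prolong every boundary component to an end.
Across a short geodesic $\gamma$ the surface was glued by a relation $z_+z_-=t$.
Glue it again with the same argument of $t$, but with
$$|t|=\exp\big(-4\pi a_{\varepsilon_\gamma}(\ell_\gamma^2)\big).$$
Join the paired ends of $X$ to nodes, and mark the other punctures. We call the
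resulting stable curve $\Phi(X)$.

Rotating $z_+$ or $z_-$ does not affect the outcome, so no choices are involved.
Isomorphisms of $\varepsilon$-stable surfaces induce isomorphisms of stable
curves, and they do so continuously in families. The induced homomorphism
$\Aut X\to\Aut\Phi(X)$ is injective, because every piece of $X$ has an open
subset that survives in $\Phi(X)$. On the chart $W_\cP$ we have $\Phi=\Phi_\cP$,
since the curves of $\cP$ that are not short keep their hyperbolic gluing. Thus
$\Phi$ is a smooth map of orbifolds.
\end{say}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{local}, $\Phi$ is a local diffeomorphism in charts. It is
injective on isotropy groups, its source is compact, and its target is
connected. Hence it is a finite covering of orbifolds, and the number
$$\sum_{X\in\Phi^{-1}(C)}[\Aut C:\Aut X]$$
is the same for all stable curves $C$.

Take for $C$ a curve with $N$ nodes. The map $\Phi$ preserves dual graphs, so a
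preimage of $C$ is a collection of pants paired according to the dual graph of
$C$. All their boundary lengths are prescribed by $L$ and $\varepsilon$.
Therefore there is exactly one preimage $X$. The group $\Aut C$ is the
automorphism group of the dual graph with its labelled legs. Such an automorphism
preserves the topological types of the nodes, and so it preserves the boundary
lengths. Any length preserving bijection between the boundary components of two
pairs of pants is induced by a unique orientation preserving isometry. Thus
$\Aut X=\Aut C$, the covering has degree one, and $\Phi$ is a diffeomorphism.

The form $\Phi_*\omega$ is K\"ahler by Theorem \ref{local}. If $\varepsilon=0$
and $X$ has no geodesic of length at most $\sqrt\mu$, then $\Phi(X)$ is just $X$
with half-infinite cylinders attached to its boundary. Since $\mu$ can be taken
arbitrarily small, the last assertion follows.
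\end{proof}

\begin{rem}
For $\varepsilon=0$ any $\mu\le1/3$ is allowed by the collar lemma, so a single
function $\chi$ serves for all $g$, $n$ and $L$. The diffeomorphisms $\Phi$ then
commute with relabelling the boundary components and with joining two cusps to a
node.
\end{rem}

\section{The K\"ahler class of $\Mb_{g,n}(L,\varepsilon)$}

\begin{say}\label{WM}
We use the following theorem of Wolpert \cite{W1} and Mirzakhani \cite{Mi}; see
also \cite[\S 1]{AN}. Identify the real cohomology groups of the spaces
$\Mb_{g,n}(L)$ with one another by continuity in $L$, and identify $\Mb_{g,n}(0)$
with $\Mb_{g,n}$ by uniformization. Then
$$[\omega]=2\pi^2\kappa_1+\frac12\sum_iL_i^2\psi_i .$$
\end{say}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose first that $\varepsilon=0$. By Lemma \ref{analytic} the maps $\Phi$
depend continuously on $L$. For $L=0$, linear interpolation between $a_0(s)$ and
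$\pi/(2\sqrt s)$ gives a homotopy from $\Phi$ to the uniformization map. So
\eqref{class} follows from \ref{WM}.

In general, replace each $\varepsilon_D^2$ by $\sigma\varepsilon_D^2$, with
$0\le\sigma\le1$. These data are admissible with the same $\mu$. They give
diffeomorphisms $\Phi_\sigma$ and K\"ahler forms
$\eta_\sigma=(\Phi_\sigma)_*\omega$. The functions $s(w)$ and $t(w)$ are smooth
in $(\sigma,w)$, so $\eta_\sigma$ is a smooth family of forms on $\Mb_{g,n}$. From
now on a dot denotes $d/d\sigma$. We compute $\dot\eta$ away from the boundary.

For a fixed smooth hyperbolic surface, only the imaginary parts of the $T_j$ in
\eqref{newglue} depend on $\sigma$. Hence $\dot\Phi=d\Phi(JY)$, where
$$Y=4\pi\sum_j\dot a_j(s_j)\,\frac{\partial}{\partial\vartheta_j}.$$
By \eqref{omega} we have $\omega(Y,\cdot)=-dG$, with
$$G=-\sum_j\int_{s_j}^\infty\dot a_j(s)\,ds .$$
Only short geodesics contribute to this sum, so $G$ does not depend on the chart.
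We regard it as a function on $\cM_{g,n}$ by means of $\Phi_\sigma$.
Differentiating $\Phi_\sigma^*\eta_\sigma=\omega$ gives
$$\dot\eta=-d\big(\omega(JY,\cdot)\big)=-d(dG\circ J)=2i\,\partial\bar\partial G
\qquad\text{on }\cM_{g,n}.$$
By \eqref{aprops}, near a boundary point $G$ differs by a smooth function from
$\sum\frac{\varepsilon_j^2}{8\pi}\log|w_j|^2$, the sum being over the nodes. By
Corollary \ref{smooth} we may replace $w_j$ here by a holomorphic equation of the
boundary branch. The Poincar\'e--Lelong formula then gives an equality of
currents on $\Mb_{g,n}$,
$$2i\,\partial\bar\partial G=\dot\eta+\frac12\sum_D\varepsilon_D^2\,[D].$$
Thus $[\dot\eta]=-\frac12\sum\varepsilon_D^2\delta_D$, and integration over
$\sigma$ proves \eqref{class}.

Finally, if $\eta$ is any K\"ahler form in this class, the segment from
$\Phi_*\omega$ to $\eta$ consists of cohomologous K\"ahler forms. Moser's
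argument, which applies to compact orbifolds, gives a diffeomorphism of
$\Mb_{g,n}$ taking the one to the other.
\end{proof}

\begin{exmp}\label{genus0}
Let $g=0$. Keel and Tevelev \cite{KT} construct a closed embedding
$$\Mb_{0,n}\hookrightarrow\PP^1\times\PP^2\times\cdots\times\PP^{n-3}$$
under which the sum of the hyperplane classes restricts to $\kappa_1$. Each
$\psi_i$ is the pullback of the hyperplane class under Kapranov's morphism
$\Mb_{0,n}\to\PP^{n-3}$ \cite{Kap}. Give the factors of the product the
Fubini--Study forms for which a line has area $2\pi^2$, and give the target of
the $i$-th Kapranov morphism the one for which a line has area $L_i^2/2$. The sum
of the pullbacks is a K\"ahler form on $\Mb_{0,n}$. By Theorem \ref{main2}, the
resulting symplectic manifold is symplectomorphic to $(\Mb_{0,n}(L),\omega)$.
\end{exmp}

\begin{rem}
In particular the class \eqref{class} is K\"ahler whenever $(L,\varepsilon)$ is
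admissible. This allows a numerical check. By the collar lemma,
$\kappa_1-\sum m_D\delta_D$ is K\"ahler if
$$0\le m_D<\Big(\frac{\arcsinh1}{\pi}\Big)^2=0.0787\ldots$$
On $\Mb_{1,1}$ the class $\kappa_1-m\delta$ has degree $\frac1{24}-\frac m2$, which
is positive exactly when $m<\frac1{12}=0.0833\ldots$. On $\Mb_g$ it is ample
exactly when $-1<m<\frac1{11}$, by Cornalba and Harris \cite{CH}.
\end{rem}

We have not treated cone points. For cone angles less than $2\pi$, the completed
moduli space of hyperbolic cone surfaces is homeomorphic to a Hassett space
\cite{AN}. Cone points can then collide, and pants decompositions need not exist.

\begin{prob}
Extend Theorem \ref{main1} to hyperbolic surfaces with cone angles less than
$2\pi$, with Hassett's spaces in place of $\Mb_{g,n}$.
\end{prob}

\end{document}
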